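\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsfonts,latexsym,amssymb}

\newtheorem{satz}{Theorem}[section]
\newtheorem{defi}[satz]{Definition}
\newtheorem{bem}[satz]{Remark}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{conclusion}[satz]{Conclusion}
\newtheorem{ob}[satz]{Observation}

\newcommand{\tit}{\textit}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ent}{\mathfrak{s}}
\newcommand{\Ent}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\eop}{\hfill$\Box$\vspace{0.3cm}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\thispagestyle{empty}
\begin{center}
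\vspace*{1.0cm}
{\LARGE{\bf Schr\"odinger Dynamics from a Single\\[0.2cm] Finite Cellular Network Law}}
\vskip 1.5cm
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
We construct a deterministic local network law, with finitely many states per
node and conserved integer charges, and prove that its coarse-grained charge
obeys the Schr\"odinger equation. Neither the law nor its alphabet is refined
in the continuum limit, and the result holds for \tit{every} microscopic
initial state with the given weak-field profile. The Hamiltonian resides in
the wiring alone. One and the same law yields every smooth potential on the
three-dimensional torus, encoded in the sizes of the \tit{lumps} which serve
as points, and every finite-dimensional Hamiltonian, encoded in lumps joined
by chains. We give error bounds; on the plain lattice their order is optimal.
The law is irreversible, and we prove that this is necessary: no reversible
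dynamics with a finite alphabet carries the local equilibrium states of an
on-site observable along all weak solutions of the Schr\"odinger equation.
\end{abstract}
\newpage
\setcounter{page}{1}

\section{Introduction}

In \cite{Req} Requardt proposed that wave mechanics is the large-scale
behavior of a deterministic \tit{cellular network} whose nodes exchange
integer charges. The points of space are \tit{lumps} of many nodes, and the
wave function is a weak and slow modulation of a fast oscillation. The
continuity equation and the quantum Hamilton-Jacobi equation are then to be
read as collective laws. As its author stresses, the argument is heuristic.
No network law is shown to produce these equations.

We regard such a derivation as complete if it meets three demands.
\begin{enumerate}
\item[(A)] The law is local and deterministic and has a finite alphabet. Law
and alphabet stay fixed while the wavelength tends to infinity.
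\item[(B)] The wave function is a spatial average of the charges actually
present in a single history.
\item[(C)] The outcome depends only on the coarse-grained initial profile. It
is the same for all microscopic states which have this profile.
\end{enumerate}
Demand (C) separates emergence from programming. Without it one could lay out
a computer in the initial state of a universal automaton and let it integrate
any equation. We know of no earlier model of the Schr\"odinger equation which
meets all three demands, even for a free particle on a line. We prove the
following.
\begin{enumerate}
\item There is an explicit law which meets them. It is controlled by one
estimate, valid for all times and on all graphs with a given polynomial growth
bound (Theorem \ref{main}).
\item On a web of lumps with $L$ lumps per unit length this law reproduces
$i\partial_\tau\psi=(-\Delta+V)\psi$, for any smooth $V$, with an error
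$O(L^{-1/3})$ in addition to that of the initial state. Zeros of $\psi$ are
allowed. On the plain lattice, where $V=0$, the additional error has the
optimal order $L^{-1}$ (Theorem \ref{one} and Observation \ref{sharp}). The
two equations sought in \cite{Req}, including the quantum potential, follow.
\item On other wirings the same law reproduces every finite-dimensional
Hamiltonian, hence interacting lattice systems of several particles with any
spin and statistics (Theorem \ref{many}).
\item If the wave function is the average of an on-site observable on a
lattice, every such law has to destroy an amount of information proportional
to the volume (Theorem \ref{loss}).
\end{enumerate}
Our subject is the wave equation. The law is constructed for the purpose and
is not the example given in section 3.1 of \cite{Req}. The wiring is
prescribed, and we do not derive the statistics of measurements.

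Section 2 relates the construction to earlier work. Section 3 defines the
law. The central sections, 4 and 5, contain the basic estimate and the
continuum limit. Section 6 deals with the loss of information and section 7
with several particles.

\section{The Description of our Strategy}
\subsection{A short Review of Related Approaches}

Quantum lattice gases and related automata \cite{Succi,BT,Berkel} have the
Schr\"odinger equation as their continuum limit, but they operate on complex
amplitudes from the start. In the approaches of 't~Hooft \cite{tH1,tH2} and
Wetterich \cite{Wett} the automaton is classical, and the wave function
describes an ensemble of its configurations. This is a different question
from (B). The idea that the underlying dynamics should lose information is
due to 't~Hooft \cite{tH1}.

Two approaches are closer to ours. Elze's \tit{Hamiltonian cellular automata}
\cite{Elze} are linear, reversible recursions for Gaussian integers, which
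play the role of amplitudes. We take over this choice of variables. In
\cite{Elze} they are not confined to a fixed finite set, and the Hamiltonian
is an integer matrix which enters the law. Slagle and Preskill \cite{SP}
obtain any local qubit Hamiltonian at the boundary of a local classical
model. That model is stochastic, has real-valued internal variables and
depends on the Hamiltonian. It approaches quantum mechanics as parameters of
the law tend to zero, with errors which are estimated perturbatively and
checked numerically. It retains the spatial arrangement of the qubits, which
our several-particle construction does not attempt.

Rounding a difference scheme to integers is an old idea. It was proposed for
the wave equation, as a model of quantum effects, in \cite{Budnik}. A recent
version for conservation laws, in which the unit of charge is a resolution
parameter, is \cite{Park}.

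\subsection{The Problems of Rounding and Overflow}

A wave of length $L$ has a period of about $L^2$ clock steps. If its
amplitude is of order one, it should change by about $L^{-2}$ per node and
step, while an integer charge changes by at least one unit or not at all.
Furthermore, any diffusion caused by rounding acts on the same time scale
$L^2$ and would survive in the limit.

We use the fact that the Cayley transform
\begin{equation}
U(\lambda)=\frac{1-i\lambda}{1+i\lambda}
=1-2i\lambda-2\lambda^2+2i\lambda^3+\ldots
\end{equation}
has modulus one for real $\lambda$ and has Gaussian integers as Taylor
coefficients. With $\lambda$ replaced by the graph Laplacian, any number of
leading terms can be carried out without rounding. The rounding errors then
appear only behind a high power of the Laplacian, and a damping of short
waves keeps their sum bounded. Pushing errors to high frequencies is the
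principle of sigma-delta quantization \cite{DD}. The resulting Lemma
\ref{noise} is a counterpart of the theorem of Cooper and Spencer \cite{CS}
on the integer simulation of diffusion with bounded error.

The second problem is that waves focus. Microscopic irregularities of the
initial state can pile up and overflow the alphabet. We treat overloaded
nodes with the toppling rule of a sandpile \cite{BTW} and suspend the wave
dynamics around them. Nonlinear diffusions are known to contract the
$H^{-1}$-norm \cite{Brezis}. We show that the contraction gained by toppling
exceeds the error caused by the suspension, wherever and however often
overloads occur. This is what gives (C).

\section{The Network and its Local Law}
\subsection{Some Preliminary Remarks}

We fix an integer $D\ge1$ and a positive multiple $m$ of $4$. The choice
$D=m=4$ suffices for three-dimensional space and for section 7.

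\begin{defi}
A finite connected graph $G$ is {\em admissible} if, for every integer
$k\ge0$, each ball of radius $k$ contains at most $(2k+1)^D$ nodes.
\end{defi}
Connected subgraphs of a $D$-dimensional periodic lattice are admissible. Let
$|G|$ be the number of nodes and
\begin{equation}
(\Lambda f)(x)=\sum_{y\sim x}\big(f(x)-f(y)\big),\qquad b:=2\cdot3^D .
\end{equation}
The spectrum of $\Lambda$ lies in $[0,b]$, and
$\|\Lambda f\|_\infty\le b\|f\|_\infty$. We write $\av f$ for the mean over
the nodes, $(f,g)=\av{\bar fg}$, $\|f\|^2=(f,f)$, and
\begin{equation}
\E(f):=(f,\Lambda f)=\frac1{|G|}\sum_{\text{bonds }xy}|f(x)-f(y)|^2
\le b\|f\|^2 .
\end{equation}
Coarse graining is expressed by the seminorm
\begin{equation}
\|f\|_-:=\|\Lambda^{-1/2}(f-\av f)\|
=\sup\{|(v,f)|:\av v=0,\ \E(v)\le1\}.
\end{equation}
It weights each mode with its wavelength. We call the $v$ occurring here
\tit{test functions}. From the definition we have
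$\|\Lambda f\|_-^2=\E(f)$ and
\begin{gather}
\|f+\Lambda z\|_-^2=\|f\|_-^2+2\re(z,f)+\E(z)\qquad\text{if }\av f=0,
\label{square}\\
|(g,f)|\le\E(g)^{1/2}\|f\|_-+|\av g|\,|\av f| .\label{dual}
\end{gather}
For a polynomial $g$ of degree at most $k$,
\begin{equation}\label{poly}
\|g(\Lambda)f\|_-\le\max_{[0,b]}|g|\cdot\|f\|_-,\qquad
\|g(\Lambda)f\|_\infty\le(2k+1)^{D/2}\max_{[0,b]}|g|\cdot\|f\|_\infty .
\end{equation}
The first bound is the spectral theorem. The second follows from the
Cauchy-Schwarz inequality, since a row of the matrix $g(\Lambda)$ has
Euclidean length at most $\max|g|$ and is supported in a ball of radius $k$.

\subsection{The Law}

Put $j=m(D+2)+1$ and $n=\lceil b\ln(2jb^m)\rceil$, and define the polynomials
\begin{gather}
P(\lambda)=(1-i\lambda)\sum_{k=0}^{m-1}(-i\lambda)^k
=U(\lambda)(1-\lambda^m),\\
\theta(\lambda)=1-(1-\lambda/b)^n,\qquad u=P\cdot(1-\theta^j).
\end{gather}
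The degree of $u$ is $r=m+nj$. As $P(0)=1$ and $\theta(0)=0$, there are
polynomials $P_1,P_2$ with $P=1-\lambda P_1$ and $P\theta^j=\lambda^jP_2$, so
that
\begin{equation}\label{split}
u=1-\lambda P_1-\lambda^jP_2 .
\end{equation}
The coefficients of $P_1$ lie in $\Z[i]$, those of $P_2$ in $\mathbb{Q}(i)$.

\begin{lemma}\label{symbol}
We have $u=1-2i\lambda+\lambda^2u_2$ with a polynomial $u_2$, and on $[0,b]$
\begin{equation}
|u(\lambda)|\le1-\tfrac12(\lambda/b)^m,\qquad
|u(\lambda)-U(\lambda)|\le C\lambda^m .
\end{equation}
Furthermore
\begin{equation}
Z:=2\sum_{k\ge0}\big(2(j+kr)+1\big)^{D/2}
\max_{0\le\lambda\le b}\lambda^{j-1}|u(\lambda)|^k<\infty .
\end{equation}
\end{lemma}
\pf On $[0,b]$ we have $0\le\theta\le1$. Hence $|u|\le1-\lambda^m$ for
$\lambda\le1$. For $1\le\lambda\le b$,
\[
|u|\le b^m\,j(1-\theta)\le jb^me^{-n/b}\le1/2 .
\]
This gives the bound on $|u|$. The expansion of $u$ and the bound on $u-U$
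follow from $u=U(1-\lambda^m)(1-\theta^j)$, since $\theta=O(\lambda)$ and
$j\ge m\ge4$. Finally, with $y=\lambda^m$ and $k\ge1$,
\[
\lambda^{j-1}|u|^k\le y^{D+2}e^{-ky/(2b^m)}\le Ck^{-D-2},
\]
so the terms of the series are $O(k^{-D/2-2})$.\eop

The state of a node is a pair of integer charges, written as $s(x)\in\Z[i]$.
Let $[\,\cdot\,]$ round real and imaginary parts towards zero, and put
\begin{equation}
w(s):=P_1(\Lambda)s+\Lambda^{j-1}\big[P_2(\Lambda)s\big].
\end{equation}
This field has values in $\Z[i]$, and its value at $x$ depends only on the
charges within distance $r$ of $x$. By (\ref{split}),
\begin{equation}\label{wave}
s-\Lambda w(s)=u(\Lambda)s-\Lambda^je(s),\qquad
e(s):=[P_2(\Lambda)s]-P_2(\Lambda)s,\qquad\|e(s)\|_\infty\le2 .
\end{equation}
Let $\Gamma$ be the least integer which is at least $2b^{j-1}$ and at least
$(2r+1)^{D/2}\max_{[0,b]}|(1-u)/\lambda|$. This maximum is at least $2$, the
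value at $\lambda=0$. Hence (\ref{poly}) gives
\begin{equation}\label{Gamma}
|w(s)(x)|\le\Gamma\Big(1+\max_{d(x,y)\le r}|s(y)|\Big),\qquad
\|u(\Lambda)f\|_\infty\le\Gamma\|f\|_\infty ,
\end{equation}
where $d(x,y)$ is the graph distance. We now choose, in this order,
\begin{equation}
B=b+4+\lceil bZ\rceil,\qquad K=2B+4b\Gamma B,\qquad R=8(2r+1)^D\Gamma^2K^2 .
\end{equation}
These numbers depend only on $D$ and $m$. They are very large, and we have
not tried to reduce them. The alphabet is
\begin{equation}
\A=\{z\in\Z[i]:|\re z|\le K,\ |\im z|\le K\}.
\end{equation}
A node is \tit{overloaded} if one of its two charges has modulus at least
$2B$.

\begin{defi}[The Local Law]\label{law}
One clock step $s\mapsto Fs$ consists of two parts.
\begin{enumerate}
\item {\em Toppling.} For real $a$ let $\sigma(a)$ be the sign of $a$ if
$|a|\ge B$ and zero otherwise. Put
$\sigma(s)=\sigma(\re s)+i\sigma(\im s)$. Apply the map
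$s\mapsto s-\Lambda\sigma(s)$ for $R$ rounds and call the result $\tilde s$.
\item {\em Wave step.} Put $\gamma(x)=0$ if $\tilde s$ has an overloaded node
within distance $r$ of $x$, and $\gamma(x)=1$ otherwise. Then
\begin{equation}
Fs=\tilde s-\Lambda\big(\gamma\cdot w(\tilde s)\big).
\end{equation}
\end{enumerate}
\end{defi}
Both parts move integer amounts along bonds, so the two total charges are
conserved. The law has finite range and uses no labelling of the nodes. On a
periodic lattice it is an ordinary translation invariant cellular automaton.

\begin{lemma}\label{alphabet}
$F$ maps $\A^G$ into itself. If $x$ is overloaded in $\tilde s$, then
$\sigma\ne0$ at $x$ in each of the $R$ rounds.
\end{lemma}
\pf Let $a$ be the real or the imaginary part of the configuration. One round
changes $a(x)$ by $-\sum_{y\sim x}(\sigma(a(x))-\sigma(a(y)))$, which has
modulus at most $b\le B$. If $|a(x)|\ge B$, this change is zero or directed
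towards the origin, and $|a(x)|$ does not grow. If $|a(x)|<B$, the new modulus
is below $2B$. Thus toppling preserves $\A^G$, and a charge of modulus at
least $2B$ after a round had modulus at least $2B$ before it. The second
statement follows by backward induction.

In the wave step $\gamma$ vanishes at an overloaded node and at its neighbors,
so such a node keeps its charges. At any other node the charges have modulus
below $2B$ and, by (\ref{Gamma}), change by at most
$b\|\gamma w(\tilde s)\|_\infty\le b\Gamma(1+3B)\le K-2B$.\eop

\begin{bem}
$F$ consists of boundedly many on-site operations and applications of
$\Lambda$ to bounded integer fields. If one subdivides the clock step and
gives each node finitely many registers, overwritten in every cycle, it
becomes a time-periodic nearest-neighbor law. The bonds can then be made to
carry only the values $-1,0,+1$ in each tick, as in \cite{Req}.
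\end{bem}

\section{The Collective Dynamics of the Charges}

We first show that the rounding errors do not accumulate. No statistical
assumption about them is needed.

\begin{lemma}\label{noise}
Let $e_0,e_1,\ldots$ be any fields with $\|e_t\|_\infty\le2$ on an admissible
graph, and let
\begin{equation}
\eta_0=0,\qquad\eta_{t+1}=u(\Lambda)\eta_t-\Lambda^je_t .
\end{equation}
Then $\av{\eta_t}=0$, $\|\eta_t\|_\infty\le bZ$ and
$\|\eta_t\|_-\le\sqrt b\,Z$ for all $t$.
\end{lemma}
\pf We have $\eta_t=-\Lambda\zeta_t$ with
$\zeta_t=\sum_{k<t}\Lambda^{j-1}u(\Lambda)^ke_{t-1-k}$. By (\ref{poly}) and
the definition of $Z$, $\|\zeta_t\|_\infty\le Z$. The three statements follow,
the last one from $\|\eta_t\|_-^2=\E(\zeta_t)\le b\|\zeta_t\|^2$.\eop

\begin{satz}[The Basic Estimate]\label{main}
Let $G$ be admissible, let $s_0\in\A^G$ be any configuration with
$|\av{s_0}|\le2$, and put $s_t=F^ts_0$. Let $\varphi_0,\varphi_1,\ldots$ be
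any complex fields with $\|\varphi_t\|_\infty\le1$. Then, for all $t\ge0$,
\begin{equation}\label{basic}
\|s_t-\varphi_t\|_-\le\|s_0-\varphi_0\|_-
+\sum_{k<t}\|\varphi_{k+1}-u(\Lambda)\varphi_k\|_-+\sqrt b\,Z .
\end{equation}
\end{satz}
\pf Adding a constant to a $\varphi_t$ changes no term of (\ref{basic}). We
may therefore assume instead that $\av{\varphi_t}=\av{s_0}$ and
$\|\varphi_t\|_\infty\le4$. Let $\tilde s_t$ be the state obtained from $s_t$
by toppling. Take $e_t=e(\tilde s_t)$ in Lemma \ref{noise} and put
$\xi_t=\varphi_t+\eta_t$. Then
\begin{equation}
\av{\xi_t}=\av{s_0},\qquad\|\xi_t\|_\infty\le4+bZ\le B-b .
\end{equation}
We compare the network with $\xi_t$ during one clock step. By charge
conservation all differences below have mean zero. Let $\nu$ be the fraction
of nodes which are overloaded in $\tilde s_t$.

\tit{The gain from toppling.} Let $s$ be the state before one of the rounds
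and $\sigma=\sigma(s)$. A toppling charge has modulus at least $B$, while
both components of $\xi_t$ have modulus at most $B-b$. Hence
$\re(\sigma,s-\xi_t)\ge b\|\sigma\|^2$, and (\ref{square}) yields
\[
\|s-\Lambda\sigma-\xi_t\|_-^2
=\|s-\xi_t\|_-^2-2\re(\sigma,s-\xi_t)+\E(\sigma)
\le\|s-\xi_t\|_-^2-b\|\sigma\|^2 .
\]
By Lemma \ref{alphabet}, $\|\sigma\|^2\ge\nu$ in every round. Therefore
\begin{equation}\label{gain}
\|\tilde s_t-\xi_t\|_-^2\le\|s_t-\xi_t\|_-^2-bR\nu .
\end{equation}

\tit{The loss in the wave step.} Put $z=(1-\gamma)w(\tilde s_t)$ and
$f=u(\Lambda)(\tilde s_t-\xi_t)$. By (\ref{wave}) we have
$s_{t+1}=u(\Lambda)\tilde s_t-\Lambda^je_t+\Lambda z$. The rounding error
cancels against the one in $\eta_{t+1}$, so that
\begin{equation}
s_{t+1}-u(\Lambda)\varphi_t-\eta_{t+1}=f+\Lambda z .
\end{equation}
The field $z$ is supported within distance $r$ of the overloaded nodes, that
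is, on a fraction at most $(2r+1)^D\nu$ of the nodes. Since
$\|\tilde s_t\|_\infty\le\sqrt2K$ and $1\le B\le K/2$, (\ref{Gamma}) bounds
both $\|z\|_\infty$ and $\|f\|_\infty$ by $2\Gamma K$. Hence
\[
2|(z,f)|+\E(z)\le(2r+1)^D\nu\,(8+4b)\Gamma^2K^2\le bR\nu .
\]
As $|u|\le1$ on $[0,b]$, we have $\|f\|_-\le\|\tilde s_t-\xi_t\|_-$.
Now (\ref{square}) and (\ref{gain}) give
\begin{equation}
\|s_{t+1}-u(\Lambda)\varphi_t-\eta_{t+1}\|_-\le\|s_t-\xi_t\|_- .
\end{equation}
It follows that
$\|s_{t+1}-\xi_{t+1}\|_-\le\|s_t-\xi_t\|_-
+\|\varphi_{t+1}-u(\Lambda)\varphi_t\|_-$.
We sum over the clock steps and use $\eta_0=0$ and
$\|\eta_t\|_-\le\sqrt b\,Z$.\eop

Rounding and overflow together thus contribute only an additive constant,
which depends neither on the time nor on the size of the network.

\begin{ob}[Lifetime]
Let $\varphi_t=U(\Lambda)^t\varphi_0$ be the unitary evolution with
Hamiltonian $2\arctan\Lambda$, and suppose $\|\varphi_t\|_\infty\le1$ for all
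$t$ and $|\av{s_0}|\le2$. By Lemma \ref{symbol} and Theorem \ref{main},
\begin{equation}
\|s_t-\varphi_t\|_-\le\|s_0-\varphi_0\|_-+C+Ct\,\|\Lambda^{m-1/2}\varphi_0\|,
\end{equation}
where $C$ depends only on $D$ and $m$. A plane wave of unit amplitude and
length $L$ on a lattice has a seminorm of order $L$ and a period of order
$L^2$. The additional error stays of order one for $L^{2m-1}$ clock steps.
\end{ob}

\section{Wave Mechanics as the Low-Energy Limit of the Network}
\subsection{The Passage between the Scales}

From now on $C$ denotes constants which may depend on the law, the
Hamiltonian and the macroscopic solution, but not on the scale, the time or
the microscopic state. Let $\eps^2$ be the order of magnitude of the low
eigenvalues of $\Lambda$. We introduce the macroscopic time and distance
\begin{equation}
\tau=2\eps^2t,\qquad
\dist(s,\varphi)=\eps\|s-\varphi\|_-+|\av{s-\varphi}| .
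\end{equation}

\begin{lemma}\label{scale}
Let $\delta\ge\eps^2$, and let $\varphi(\tau)$, $\tau\ge0$, be a twice
continuously differentiable family of fields on an admissible graph with
$\|\varphi\|_\infty\le1$. Suppose that for all $\tau$
\begin{gather}
\|\Lambda\varphi-i\eps^2\varphi'\|_-\le A\eps\delta,\label{h1}\\
\E(\varphi')^{1/2}\le A\eps,\qquad\|\varphi''\|_-\le A/\eps,\qquad
|\av{\varphi(\tau)-\varphi(0)}|\le A\delta .\label{h2}
\end{gather}
Then every $s_0\in\A^G$ with $\dist(s_0,\varphi(0))\le1$ satisfies
\begin{equation}
\dist(s_t,\varphi(\tau))\le\dist(s_0,\varphi(0))+C\big(\eps+(1+\tau)\delta\big)
\end{equation}
for all $t$, where $C$ depends only on $A$, $D$ and $m$.
\end{lemma}
\pf We have $|\av{s_0}|\le2$. Put $\varphi_k=\varphi(2\eps^2k)$ and
$\varphi_k'=\varphi'(2\eps^2k)$. By Lemma \ref{symbol},
\[
\varphi_{k+1}-u(\Lambda)\varphi_k
=(\varphi_{k+1}-\varphi_k-2\eps^2\varphi_k')
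+2i(\Lambda\varphi_k-i\eps^2\varphi_k')-u_2(\Lambda)\Lambda^2\varphi_k .
\]
The seminorms of the first two terms are at most $2A\eps^3$ and
$2A\eps\delta$. For the third we use (\ref{poly}) and
\[
\|\Lambda^2\varphi_k\|_-\le b\|\Lambda\varphi_k-i\eps^2\varphi_k'\|_-
+\eps^2\E(\varphi_k')^{1/2}\le bA\eps\delta+A\eps^3 .
\]
Each of the $\tau/(2\eps^2)$ terms of the sum in (\ref{basic}) is therefore
at most $C\eps\delta$. We multiply (\ref{basic}) by $\eps$. The means are
controlled by charge conservation and the last condition in (\ref{h2}).\eop

\subsection{The Lumps and the External Potential}

Let $d\le D-1$ and let $V$ be a smooth real function on $\T=\R^d/\Z^d$. We
take $\hbar=1$ and mass $1/2$, and add a constant to $V$ so that the lowest
eigenvalue of $H=-\Delta+V$ is zero. Let $h>0$ be the ground state, with
$\int h^2=1$, and put $a=h^2$. By the usual ground state transformation,
$\psi$ solves $i\partial_\tau\psi=H\psi$ if and only if $f=\psi/h$ solves
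\begin{equation}
i\partial_\tau f=\LL f,\qquad\LL f:=-a^{-1}\nabla\cdot(a\nabla f).
\end{equation}
This equation conserves $\int af$. The operator $\LL$ is known to be the
limit of the Laplacian in a thin layer of thickness proportional to $a$
\cite{HR}, and this suggests the following wiring.

Let $\T_L=(L^{-1}\Z)^d/\Z^d$ and $\ell=L^{1/3}$. The lump at $x\in\T_L$ is a
path of nodes $(x,1),\ldots,(x,N(x))$, where
\begin{equation}
N(x)=\lceil\ell\,a(x)+\vartheta\rceil .
\end{equation}
For neighbors $x,y\in\T_L$ we join $(x,k)$ and $(y,k)$ whenever both exist.
The average of $|N(x)-N(y)|$ over $\vartheta\in[0,1)$ is $\ell|a(x)-a(y)|$.
We can therefore fix $\vartheta$ so that
\begin{equation}\label{steps}
L^{-d}\sum_{xy}|N(x)-N(y)|\le C\ell/L=C\ell^{-2},
\end{equation}
where $\sum_{xy}$ runs over pairs of neighbors. The resulting graph $G_L$ is
a connected subgraph of $\T_L\times\Z$, hence admissible. We take $L$ so
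large that $|N(x)-N(y)|\le1$ for neighbors. Note that $N=\ell a+O(1)$ and
$|G_L|=\ell L^d(1+O(1/\ell))$. A function $f$ on $\T$ or $\T_L$ is lifted to
the network by $\hat f(x,k)=f(x)$, and $\dist$ refers to $\eps=1/L$.

\begin{defi}
Let $Q(x)=\sum_ks(x,k)$ be the total charge of the lump at $x$. The
{\em coarse-grained wave function} of $s$ is the distribution
\begin{equation}
\Psi[s](g)=L^{-d}\sum_{x\in\T_L}g(x)\,\frac{Q(x)}{\sqrt{\ell N(x)}},
\qquad g\in C^\infty(\T).
\end{equation}
A smooth solution $\psi$ is a {\em weak field} if $|\psi(x,\tau)|\le h(x)$
for all $x$ and all $\tau\ge0$.
\end{defi}
The norms $\|(1+H)^k\psi(\tau)\|_{L^2}$ are conserved. By elliptic regularity
and the Sobolev inequality, each derivative of a smooth solution is bounded
uniformly in time. In particular every smooth solution has a non-zero
multiple which is a weak field, so no smooth ray of the Hilbert space is
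excluded.

\begin{satz}[The Schr\"odinger Equation]\label{one}
Let $\psi$ be a weak field solving $i\partial_\tau\psi=(-\Delta+V)\psi$. For
each $L$ let $s_0\in\A^{G_L}$ be an arbitrary configuration, subject only to
the condition that $\Psi[s_0]\to\psi(0)$ as distributions when $L\to\infty$.
Then $d_L:=\dist(s_0,\hat f(0))\to0$. For large $L$, all $t\ge0$,
$\tau=2t/L^2$ and all smooth $g$,
\begin{equation}\label{result}
\Big|\Psi[F^ts_0](g)-\int g\,\psi(\tau)\Big|
\le C\|g\|_{C^1}\big(d_L+(1+\tau)L^{-1/3}\big).
\end{equation}
\end{satz}
Such initial states are plentiful. By the law of large numbers one obtains
them by choosing the charges independently, with any distributions on $\A$
whose means are $\hat f(0)$.\vspace{0.3cm}

\pf \tit{Step 1: test functions.} Let $v$ be a test function. Denote by
$v_*(x)$ its mean on the lump at $x$ and by $o(x)$ the largest modulus of a
difference of two of its values there. For neighbors put
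$N_{xy}=\min(N(x),N(y))$ and
\[
v_{xy}=\frac1{N_{xy}}\sum_{k\le N_{xy}}\big(v(x,k)-v(y,k)\big),\qquad
\omega_{xy}=v_*(x)-v_*(y)-v_{xy}.
\]
The squared differences of $v$ along all bonds add up to at most $C\ell L^d$.
The Cauchy-Schwarz inequality, applied within a lump and between two lumps,
gives
\begin{equation}\label{osc}
L^{-d}\sum_xo(x)^2\le C\ell^2,\qquad L^{-d}\sum_{xy}|v_{xy}|^2\le C .
\end{equation}
If $N(x)=N(y)$, then $\omega_{xy}=0$. Otherwise one lump has one node more,
and $|\omega_{xy}|\le C(o(x)+o(y))/\ell$. Hence
$L^{-d}\sum|\omega_{xy}|^2\le C$. With (\ref{steps}) and Cauchy-Schwarz we
obtain the first two of the bounds
\begin{equation}\label{three}
L^{-d}\sum_{xy}|\omega_{xy}|\le\frac C\ell,\quad
L^{-d}\sum_{xy}|v_*(x)-v_*(y)|^2\le C,\quad
L^{-d}\sum_x|v_*(x)|^2\le CL^2 .
\end{equation}
The third follows from the second by the Poincar\'e inequality on $\T_L$,
since $\sum N(x)v_*(x)=0$ and the weights $N(x)$ are comparable.

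\tit{Step 2: the Laplacian.} For smooth $f$,
\[
(v,\Lambda\hat f)=\frac1{|G_L|}\sum_{xy}N_{xy}\,\overline{v_{xy}}\,
\big(f(x)-f(y)\big).
\]
We replace $v_{xy}$ by $v_*(x)-v_*(y)$, and then $N_{xy}$ by $\ell a_{xy}$,
where $a_{xy}$ is the value of $a$ at the midpoint. As $f(x)-f(y)=O(1/L)$,
each replacement costs $O(1/(L\ell))$ by (\ref{three}). We sum by parts and
use Taylor's formula,
\[
\sum_{y\sim x}a_{xy}\big(f(x)-f(y)\big)=L^{-2}a(x)\LL f(x)+O(L^{-3}).
\]
By the last bound in (\ref{three}) the remainder contributes $O(L^{-2})$, and
replacing $\ell a(x)$ by $N(x)$ costs another $O(1/(L\ell))$. What is left is
$L^{-2}(v,\widehat{\LL f})$. Thus
\begin{equation}
\|\Lambda\hat f-L^{-2}\widehat{\LL f}\|_-\le C\|f\|_{C^3}/(L\ell).
\end{equation}
In addition, $\E(\hat f)^{1/2}\le C\|f\|_{C^1}/L$ and
$\av{\hat f}=\int af+O(\|f\|_{C^1}/\ell)$, while (\ref{three}) gives
$\|\hat f\|_-\le CL\|f\|_\infty$. We apply these bounds to $f=\psi/h$ and its
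time derivatives. They show that $\varphi=\hat f$ satisfies (\ref{h1}) and
(\ref{h2}) with $\eps=1/L$, $\delta=1/\ell$ and $A$ independent of $L$. If
$d_L\le1$, Lemma \ref{scale} yields
\begin{equation}\label{distone}
\dist(s_t,\hat f(\tau))\le d_L+C(1+\tau)L^{-1/3}.
\end{equation}

\tit{Step 3: the two notions of convergence.} We have
$\sqrt{\ell N}=\ell h(1+O(1/\ell))$. Since $s$ is bounded, this implies
\begin{equation}\label{link}
\Psi[s](g)-\int g\psi=\big(\widehat{\bar g/h},\,s-\hat f\big)
+O(\|g\|_{C^1}/\ell).
\end{equation}
By (\ref{dual}) the first term on the right is at most
$C\|g\|_{C^1}\dist(s,\hat f)$ in modulus. So (\ref{distone}) implies
(\ref{result}), and it remains to prove $d_L\to0$.

Let $\chi_k(x)=e^{2\pi ik\cdot x}$. The hypothesis and (\ref{link}), with
$g=h\bar\chi_k$, show that $(\hat\chi_k,s_0-\hat f(0))\to0$ for each
$k\in\Z^d$. The case $k=0$ takes care of the mean. For a test function $v$
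write $v_*=\sum c_k\chi_k$ with $k\in\Z^d\cap(-L/2,L/2]^d$. By (\ref{osc}),
$\|v-\hat v_*\|\le C\ell$. By (\ref{three}),
$\sum(1+|k|^2)|c_k|^2\le CL^2$. Since $s_0-\hat f(0)$ is bounded, we get for
every $k_0\ge1$
\[
L^{-1}\|s_0-\hat f(0)\|_-\le C\Big(\frac\ell L+\frac1{k_0}
+\sum_{|k|\le k_0}\big|(\hat\chi_k,s_0-\hat f(0))\big|\Big).
\]
Let first $L$ and then $k_0$ tend to infinity.\eop

\begin{ob}[The Plain Lattice]\label{sharp}
For $V=0$ one may take $G_L=\T_L$ and $\Psi[s](g)=L^{-d}\sum g(x)s(x)$. Then
Theorem \ref{one} holds with $L^{-1}+\tau L^{-2}$ in place of
$(1+\tau)L^{-1/3}$, and
\begin{equation}\label{plain}
\dist(s_t,\psi(\tau))\le d_L+C(L^{-1}+\tau L^{-2}).
\end{equation}
For $d\ge3$, independent initial charges with means $\psi(0)$ give
$d_L=O(1/L)$ in mean square, so the total error is $O(1/L)$ up to $\tau=L$.
For a plane wave of modulus $1/2$, no configuration in $\Z[i]^{\T_L}$ has a
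distance below $1/(2\sqrt b\,L)$.
\end{ob}
\pf Here $\|\Lambda\psi+L^{-2}\Delta\psi\|_\infty\le CL^{-4}$ and
$\|\cdot\|_-\le CL\|\cdot\|$, and Riemann sums of smooth periodic functions
have an error $O(L^{-2})$. So Lemma \ref{scale} applies with $\delta=L^{-2}$
and gives (\ref{plain}). Step 3 carries over with $v=v_*$ and with the error
$O(\|g\|_{C^1}/L)$ in (\ref{link}). For independent charges each Fourier
coefficient of $s_0-\psi(0)$ has mean square at most $CL^{-d}$. The
expectation of $d_L^2$ is therefore at most
$CL^{-d}\sum_k(1+|k|^2)^{-1}\le CL^{-2}$, with $k$ ranging as in Step 3.
Finally, $|\psi|=1/2$ implies
$1/2\le\|s-\psi\|\le\sqrt b\,L\dist(s,\psi)$.\eop

\subsection{The Carrier Wave and the Quantum Potential}

We return to the quantities considered in \cite{Req}. On a bounded time
interval let $\delta_L\to0$ be the supremum of the bracket in
(\ref{result}). Let $\psi_L$ be the convolution of $\Psi[s_t]$ with a smooth
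mollifier of width $\kappa=\delta_L^{1/(d+4)}$. Taking for $g$ the translates
of the mollifier and of its first two derivatives, we find
\begin{equation}
\|\psi_L-\psi\|_{C^2}\le C(\kappa^{-d-3}\delta_L+\kappa)\to0 .
\end{equation}

\begin{conclusion}
Write $\psi_L=\sqrt{\rho_L}\,e^{iS_L}$ and $\psi=\sqrt\rho\,e^{iS}$. Under
the hypotheses of Theorem \ref{one}, the quantities $\rho_L$, $\nabla S_L$
and $\Delta\sqrt{\rho_L}/\sqrt{\rho_L}$ of the individual network history
converge to those of $\psi$, uniformly on compact space-time sets on which
$\psi\ne0$. The limits obey
\begin{equation}
\partial_\tau\rho=-2\nabla\cdot(\rho\nabla S),\qquad
-\partial_\tau S=|\nabla S|^2+V-\frac{\Delta\sqrt\rho}{\sqrt\rho},\qquad
V=\frac{\Delta\sqrt a}{\sqrt a},
\end{equation}
where $a$ is the relative size of the lumps.
\end{conclusion}
Since $\psi$ is single-valued, the circulation of $\nabla S$ is quantized,
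which the two real equations alone do not guarantee \cite{Wall}.

The law commutes with multiplication by $i$. Hence $-iF$ is again a finite
local law, with orbits $(-i)^ts_t$, and its coarse-grained real charge is
asymptotically
\begin{equation}
\sqrt\rho\,\cos(\pi t/2-S).
\end{equation}
This is a fast oscillation with slowly modulated amplitude and phase, as
envisaged in section 6.1 of \cite{Req}. Two features differ from that
picture. The amplitude is $\sqrt\rho$ rather than $\rho$. Furthermore $G_L$
has no bonds between distant lumps, so such bonds are not needed to produce
the one-particle quantum potential.

\section{The Necessity of Information Loss}

Our law damps short waves, although its limit is unitary. We now show that a
reversible law cannot achieve the same, even if one asks only for typical
initial states instead of all of them. It is well known that an autonomous
macroscopic law of an invertible dynamics cannot lower the Boltzmann entropy
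\cite{Jaynes,DMN}. The additional point is that the Schr\"odinger flow lowers
it for some profile unless the entropy density is quadratic, and that this
never happens for a finite alphabet.

In this section $\A$ is any finite set and $q:\A\to\CC=\R^2$ any observable
such that $0$ lies in the interior $\Omega$ of the convex hull of $q(\A)$.
Without this condition not all small profiles could be represented. Put
\begin{equation}
p(\beta)=\ln\sum_{\alpha\in\A}e^{\beta\cdot q(\alpha)},\qquad
\ent(z)=\min_{\beta\in\R^2}\big(p(\beta)-\beta\cdot z\big),\quad z\in\Omega .
\end{equation}
The function to be minimized is coercive and has a positive definite Hessian.
Its minimizer $\beta(z)$ is therefore unique and smooth, with
$\nabla p(\beta(z))=z$ and $\nabla\ent=-\beta$. The \tit{local equilibrium}
belonging to a smooth profile $\psi:\T\to\Omega$ is the product measure
\begin{equation}
\mu_\psi(s)=\prod_{x\in\T_L}
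\exp\big(\beta(\psi(x))\cdot q(s(x))-p(\beta(\psi(x)))\big)
\end{equation}
on $\A^{\T_L}$. Under this measure
$\Psi[s](g):=L^{-d}\sum g(x)q(s(x))$ converges in probability to
$\int g\psi$.

\begin{satz}\label{loss}
There exist a smooth solution $\psi$ of $i\partial_\tau\psi=-\Delta\psi$,
with $\sup|\psi|$ as small as we please, a time $\tau>0$, a smooth function
$g$ and a constant $c>0$ with the following property. Let
$F_L:\A^{\T_L}\to\A^{\T_L}$ be any maps under which each configuration has at
most $e^{cL^d}$ preimages. Then
\begin{equation}
\mu_{\psi(0)}\Big\{s:\Big|\Psi[F_Ls](g)-\int g\,\psi(\tau)\Big|\le c/2\Big\}
\to0\qquad(L\to\infty).
\end{equation}
In particular this holds if $F_L$ is any power of a reversible law, whether
local or not.
\end{satz}
\pf Let $\psi=\psi_1+i\psi_2$ be a solution with values in $\Omega$ and
$\Ent(\tau)=\int\ent(\psi(\tau))$. We have
$\partial_\tau\psi_1=-\Delta\psi_2$ and $\partial_\tau\psi_2=\Delta\psi_1$.
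An integration by parts gives
\begin{equation}\label{production}
\Ent'=\int\Big((\ent_{11}-\ent_{22})\,\nabla\psi_1\cdot\nabla\psi_2
+\ent_{12}\big(|\nabla\psi_2|^2-|\nabla\psi_1|^2\big)\Big),
\end{equation}
where the indices on $\ent$ denote derivatives. Suppose that
$\ent_{11}=\ent_{22}$ and $\ent_{12}=0$ on a disc about $0$. Then
$\ent_{112}=0$ and $\ent_{111}=\ent_{122}=0$, so the Hessian of $\ent$ is
constant there. Hence $\beta$ is affine on the disc, and its inverse
$\nabla p$ is affine and non-constant on an open set. Being real analytic,
$\nabla p$ is then affine on $\R^2$. This is impossible, because
$|\nabla p|\le\max|q|$.

There are thus points $z$, arbitrarily near $0$, at which the quadratic form
\[
y\mapsto(\ent_{11}-\ent_{22})y_1y_2+\ent_{12}(y_2^2-y_1^2)
\]
is not zero. As it is traceless, it is negative at some $y=y_1+iy_2$. Take
\[
\psi(x,\tau)=z+\kappa\,y\,e^{-4\pi^2i\tau}\sin(2\pi x_1).
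\]
For small $\kappa>0$, (\ref{production}) gives $\Ent'(0)<0$. We fix
$\tau>0$ and $c>0$ with $\Ent(\tau)=\Ent(0)-4c$.

Let $g$ be the complex conjugate of $\beta(\psi(\tau))$, so that
$\re(gq)=\beta(\psi(\tau))\cdot q$. Let $Y$ be the set of configurations with
$|\Psi[s](g)-\int g\psi(\tau)|\le c/2$. For $s\in Y$ and large $L$,
\[
L^{-d}\ln\mu_{\psi(\tau)}(s)
=\re\Psi[s](g)-L^{-d}\sum_xp\big(\beta(\psi(x,\tau))\big)\ge-\Ent(\tau)-c .
\]
Hence $Y$ has at most $e^{(\Ent(\tau)+c)L^d}$ elements, and $F_L^{-1}Y$ has
at most $e^{(\Ent(0)-2c)L^d}$. On the other hand, by the law of large numbers,
$\mu_{\psi(0)}(s)\le e^{-(\Ent(0)-c)L^d}$ outside a set whose
$\mu_{\psi(0)}$-measure tends to zero. Therefore
$\mu_{\psi(0)}(F_L^{-1}Y)\le o(1)+e^{-cL^d}$.\eop

\begin{conclusion}
By Observation \ref{sharp} our law, with $q$ the identity, carries these same
local equilibria along the Schr\"odinger flow. For on-site observables on a
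lattice, the demands (A) to (C) can therefore be met, and they can be met
only by laws which lose information.
\end{conclusion}

\section{Several-Particle Systems and a Brief Commentary}

Theorem \ref{one} already covers $N$ particles with smooth interactions, if
we take $d=3N$ and $D=3N+1$. The law then depends on $N$. We finally show
that, for systems with finitely many states, one law with $D\ge4$ suffices
whatever the number of particles.

Let $H$ be any Hermitian $M\times M$ matrix. We first remove its phases, by a
device known from the theory of stoquastic Hamiltonians \cite{JGL}. On the
index set $I=\{1,\ldots,M\}\times\Z_4$ define
\begin{equation}
\tilde H_{(k,p),(l,p')}=\tfrac12\re\big(i^{\,p-p'}H_{kl}\big)-c_0,\qquad
(W\psi)_{(k,p)}=\tfrac12\,i^{\,p}\psi_k ,
\end{equation}
with $c_0>\max|H_{kl}|$. The map $W$ is an isometry. Since
$\sum_pi^{\,p}=\sum_pi^{\,2p}=0$, we have $\tilde HW=WH$. The matrix
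$\tilde H$ is real and symmetric with strictly negative entries. By the
Perron-Frobenius theorem it has a unit eigenvector $h$ with positive
components, $\tilde Hh=Eh$. For $\alpha\ne\beta$ in $I$ put
$a_\alpha=h_\alpha^2$ and
$c_{\alpha\beta}=-\tilde H_{\alpha\beta}h_\alpha h_\beta>0$. If
$\psi(\tau)=e^{-i\tau H}\psi(0)$, then
$f_\alpha=e^{iE\tau}(W\psi)_\alpha/h_\alpha$ solves
\begin{equation}
if'=\LL f,\qquad(\LL f)_\alpha
=a_\alpha^{-1}\sum_{\beta\ne\alpha}c_{\alpha\beta}(f_\alpha-f_\beta),
\end{equation}
and $\sum a_\alpha f_\alpha$ is conserved.

Operators of this form describe containers connected by thin channels
\cite{JM}. Accordingly, let the lump $\alpha$ be a cube in $\Z^3$ with
$\lceil a_\alpha^{1/3}L\rceil$ nodes along each edge and $N_\alpha$ nodes in
all. We join each pair of lumps by a chain of
$\lceil L^2/c_{\alpha\beta}\rceil$ bonds, which ends in the lump $\alpha$ at
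a node $x_{\alpha\beta}$. Within each lump these end nodes are placed at
mutual distances of at least $c_1L$, with $c_1>0$ independent of $L$. Call
the graph $G_L$, let $Q_\alpha$ be the total charge of the lump $\alpha$, and
put
\begin{equation}
\Psi[s]_\alpha=Q_\alpha/\sqrt{|G_L|N_\alpha}\,.
\end{equation}

\begin{satz}[Arbitrary Hamiltonians]\label{many}
Let $D\ge4$. For large $L$ the graph $G_L$ is admissible. If
$\psi(\tau)=e^{-i\tau H}\psi(0)$ and $|\psi(0)|\le\min h_\alpha$, then for
every $s_0\in\A^{G_L}$, all $t\ge0$ and $\tau=2t/L^5$,
\begin{equation}\label{manyeq}
\big|\Psi[F^ts_0]-e^{iE\tau}W\psi(\tau)\big|
\le C\Big(\big|\Psi[s_0]-W\psi(0)\big|+(1+\tau)L^{-1/2}\Big).
\end{equation}
Here $|\cdot|$ is the Euclidean norm.
\end{satz}
\pf We have $|G_L|=L^3(1+O(1/L))$. The lump $\alpha$ contains the fraction
$a_\alpha+O(1/L)$ of the nodes, and the chains the fraction $O(1/L)$. For
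large $L$ any two end nodes have graph distance at least $c_1L$. A ball of
radius $k\ge1$ with $2k<c_1L$ thus contains at most one of them. It lies in
the union of one cube and one chain and has at most
$(2k+1)^3+2k+1\le(2k+1)^4$ nodes. If $2k\ge c_1L$, then
$|G_L|\le(2k+1)^4$ for large $L$. So $G_L$ is admissible.

Put $\eps=L^{-5/2}$ and $\delta=L^{-1/2}$. For $f\in\CC^I$ let $\hat f$ be
equal to $f_\alpha$ on the lump $\alpha$ and linear along the chains. For a
field $g$ on $G_L$ let $g_\alpha$ be its mean on the lump $\alpha$. By
Cauchy-Schwarz, the values of a test function $v$ at distance $k$ differ by
at most $(k|G_L|)^{1/2}$. Hence $v$ varies by $O(L^2)$ within a lump. As its
mean is zero and the diameter of $G_L$ is $O(L^2)$, also
$\|v\|_\infty=O(L^{5/2})$. It follows that
\begin{equation}\label{pair}
(v,g)=\sum_\alpha a_\alpha\overline{v_\alpha}\,g_\alpha+O(L^2\|g\|_\infty).
\end{equation}
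The field $\Lambda\hat f$ is supported on the end nodes, and
\[
(v,\Lambda\hat f)=\frac1{|G_L|}\sum_\alpha\sum_{\beta\ne\alpha}
\overline{v(x_{\alpha\beta})}\,
\frac{f_\alpha-f_\beta}{\lceil L^2/c_{\alpha\beta}\rceil}
=L^{-5}\Big(\sum_\alpha a_\alpha\overline{v_\alpha}(\LL f)_\alpha
+O(L^2|f|)\Big).
\]
Comparison with (\ref{pair}) gives
$\|\Lambda\hat f-\eps^2\widehat{\LL f}\|_-\le CL^{-3}|f|=C\eps\delta|f|$.
Furthermore
\[
\E(\hat f)^{1/2}\le C\eps|f|,\qquad\|\hat f\|_-\le C|f|/\eps,\qquad
\av{\hat f}=\sum a_\alpha f_\alpha+O(|f|/L).
\]
For the solution $f(\tau)$ the bound on $|\psi(0)|$ ensures
$\|\hat f\|_\infty\le1$. Hence $\varphi=\hat f$ satisfies the hypotheses of
Lemma \ref{scale}.

It remains to compare the distances. By (\ref{pair}),
\[
\dist(s,\hat f)\le C\big(\max_\alpha|s_\alpha-f_\alpha|+\delta\big).
\]
Applying (\ref{dual}) to $s-\hat f$ and the lifts of the unit vectors of
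$\CC^I$, we get conversely
\[
\max_\alpha|s_\alpha-f_\alpha|\le C\big(\dist(s,\hat f)+1/L\big).
\]
Since $\Psi[s]_\alpha=h_\alpha s_\alpha+O(1/L)$, Lemma \ref{scale} proves
(\ref{manyeq}) when $\dist(s_0,\hat f(0))\le1$. Otherwise the bracket in
(\ref{manyeq}) exceeds a positive constant. The left side is bounded, so the
estimate holds after enlarging $C$.\eop

The theorem includes entangled states, spin, Fermi statistics and magnetic
fields. Its lumps are labelled by basis states rather than by points of
three-dimensional space, and their number $4M$ is in general exponential in
the number of particles. A network of size at least proportional to $M$ is
unavoidable if all states are to be represented. Indeed, by comparison of
volumes, a ball in $\CC^M$ contains $2^{2M}$ vectors whose mutual distances
are at least half its radius, and it takes $2M/\log_2|\A|$ nodes to tell them
apart.

The dynamical part of the proposal in \cite{Req} is thus realized by a fixed
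finite law, with the Hamiltonian as a property of the geometry. Two other
parts of that programme remain outside our results. We have not shown that a
network organizes itself into the wirings used here. Nor have we supplied a
mechanism which produces single outcomes of measurements with the
probabilities $|\psi|^2$, so our results involve no violation of Bell
inequalities by a local model.

\begin{thebibliography}{99}
\bibitem{Req} M.~Requardt: ``Let's call it Nonlocal Quantum Physics'',
arXiv preprint (June 2000).
\bibitem{Succi} S.~Succi, R.~Benzi: ``Lattice Boltzmann equation for quantum
mechanics'', Physica D 69 (1993) 327.
\bibitem{BT} B.M.~Boghosian, W.~Taylor: ``A Quantum Lattice-Gas Model for the
Many-Particle Schr\"odinger Equation'', quant-ph/9604035.
\bibitem{Berkel} K.~van Berkel, J.~de Graaf, K.~van Hee: ``Experiments with
Schr\"odinger Cellular Automata'', Quantum 9 (2025) 1811, arXiv:2406.08586.
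\bibitem{tH1} G.~'t~Hooft: ``Quantum gravity as a dissipative deterministic
system'', Class. Quantum Grav. 16 (1999) 3263.
\bibitem{tH2} G.~'t~Hooft: ``The Cellular Automaton Interpretation of Quantum
Mechanics'', Springer 2016.
\bibitem{Wett} C.~Wetterich: ``Probabilistic cellular automaton for quantum
particle in a potential'', arXiv:2211.17034.
\bibitem{Elze} H.-T.~Elze: ``Action principle for cellular automata and the
linearity of quantum mechanics'', Phys. Rev. A 89 (2014) 012111,
arXiv:1312.1615.
\bibitem{SP} K.~Slagle, J.~Preskill: ``Emergent Quantum Mechanics at the
Boundary of a Local Classical Lattice Model'', Phys. Rev. A 108 (2023) 012217,
arXiv:2207.09465.
\bibitem{Budnik} P.~Budnik: ``Developing a local deterministic theory to
account for quantum mechanical effects'', hep-th/9410153.
\bibitem{Park} J.~Park, Y.~Ha, M.~Kang: ``Drift-Free Conservative Dynamics
from Quantized Interaction Rules'', arXiv:2604.26383.
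\bibitem{DD} I.~Daubechies, R.~DeVore: ``Approximating a bandlimited function
using very coarsely quantized data: a family of stable sigma-delta modulators
of arbitrary order'', Ann. Math. 158 (2003) 679.
\bibitem{CS} J.N.~Cooper, J.~Spencer: ``Simulating a random walk with
constant error'', Combin. Probab. Comput. 15 (2006) 815.
\bibitem{BTW} P.~Bak, C.~Tang, K.~Wiesenfeld: ``Self-organized criticality:
an explanation of $1/f$ noise'', Phys. Rev. Lett. 59 (1987) 381.
\bibitem{Brezis} H.~Br\'ezis: ``Monotonicity methods in Hilbert spaces and
some applications to nonlinear partial differential equations'', in
Contributions to Nonlinear Functional Analysis, Academic Press 1971.
\bibitem{HR} J.K.~Hale, G.~Raugel: ``Reaction-diffusion equation on thin
domains'', J. Math. Pures Appl. 71 (1992) 33.
\bibitem{Wall} T.C.~Wallstrom: ``Inequivalence between the Schr\"odinger
equation and the Madelung hydrodynamic equations'', Phys. Rev. A 49 (1994)
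1613.
\bibitem{Jaynes} E.T.~Jaynes: ``Gibbs vs Boltzmann entropies'', Am. J. Phys.
33 (1965) 391.
\bibitem{DMN} W.~De Roeck, C.~Maes, K.~Neto\v{c}n\'y: ``H-Theorems from
Autonomous Equations'', cond-mat/0508089.
\bibitem{JGL} S.P.~Jordan, D.~Gosset, P.J.~Love:
``Quantum-Merlin-Arthur-complete problems for stoquastic Hamiltonians and
Markov matrices'', Phys. Rev. A 81 (2010) 032331.
\bibitem{JM} S.~Jimbo, Y.~Morita: ``Remarks on the behavior of certain
eigenvalues on a singularly perturbed domain with several thin channels'',
Comm. Partial Differential Equations 17 (1992) 523.
\end{thebibliography}

\end{document}
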